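\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\ck}{c_{\lambda\mu}^{(k),\nu}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
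\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\title[Residue tables and $k$-Littlewood--Richardson coefficients]{Residue and quotient tables and the $k$-Littlewood--Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka expressed the Pieri rule for $k$-Schur functions in terms of residue tables, and predicted that these tables govern arbitrary products. We prove that every $k$-Littlewood--Richardson coefficient is the dimension of a space of polynomials cut out by linear conditions read off from the residue and quotient tables. It is also the rank of an explicit integer matrix. As a consequence, it is at most the ordinary Littlewood--Richardson coefficient with the same three indices, which proves and sharpens an upper bound conjectured by Konvalinka.
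\end{abstract}

\maketitle

\section{Introduction}

Lapointe, Lascoux and Morse \cite{LLM03} introduced $k$-Schur functions in order to refine Macdonald positivity. We set their parameter $t$ to $1$ and use the definition by weak tableaux \cite{LM07}. The functions $s^{(k)}_\lambda$, indexed by partitions with parts at most $k$, form a basis of $\mathbb Z[h_1,\ldots,h_k]$, and the \emph{$k$-Littlewood--Richardson coefficients} are defined by
$$s_\lambda^{(k)}s_\mu^{(k)}=\sum_\nu \ck\, s_\nu^{(k)}.$$
Lam \cite{Lam08} identified this basis with the Schubert basis in the homology of the affine Grassmannian, and deduced that the coefficients are nonnegative. By Peterson's isomorphism \cite{LS10}, they include all three-point Gromov--Witten invariants of the complete flag variety, and hence all structure constants of Schubert polynomials.

\medskip

Konvalinka \cite{Kon14} showed that the Pieri rule takes a very short form in terms of the residue table $(r_{ij})$ of \cite{FK15}. Adding cells to $\lambda$ in a set $S$ of columns gives a weak horizontal strip exactly when $r_{i,j-1}>0$ for all $i<j$ with $i\notin S$ and $j\in S$ \cite[Theorem 5.4]{Kon14}. He proposed that residue tables control all the coefficients, and conjectured that $\ck$ is at most the number of \emph{LR arrays} of shape $\nu'-\lambda'$ and weight $\mu$ \cite[\S9.2]{Kon14}.

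\medskip

Our main result, Theorem \ref{main}, is a rule of this kind for arbitrary $k$, $\lambda$, $\mu$ and $\nu$. It says that $\ck$ is the dimension of a space of polynomials in two matrices of power series. The quotient tables prescribe row and column operations that leave the polynomials unchanged, and the residue tables bound their degrees along the next such operations. The space embeds in the classical multiplicity space, so that
\begin{equation}\label{ineq}
\ck\le c_{\lambda\mu}^\nu .
\end{equation}
This is stronger than Konvalinka's conjectured bound. We believe that \eqref{ineq} was first conjectured in \cite{LLM03,LM03}, for the versions of $k$-Schur functions used there, and we know of no earlier proof. Our rule is one of linear algebra. We do not obtain a tableau rule; see Section \ref{further}.

\medskip

Two small examples show how the rule works. In both, $k=2$ and $\mu=1$. The polynomials depend on row vectors $x$ and $y$ of power series, centered at $z=0$ and $z=1$ respectively, and we write $x_i,y_i$ for $x_i(0),y_i(1)$.

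\begin{example}
Take $\lambda=11$ and $\nu=21$. The tables of $\lambda$ and $\mu$ force the polynomial to be quadratic in the $x_i$ and linear in the $y_i$. The quotient table of $\nu$ leaves one candidate, $x_1(x_1y_2-x_2y_1)$, which accounts for $c_{11,1}^{21}=1$. The entry $r_{11}(\nu)=1$ demands invariance under adding a multiple of $z$ times the first coordinate to the second. The candidate fails this test, so $c_{11,1}^{(2),21}=0$.
\end{example}

\begin{example}
Take $\lambda=111$ and $\nu=211$. Now $r_{11}(\lambda)=1$ allows the derivatives $\partial x_i$ at $0$ to appear linearly. The solutions are the multiples of
$$x_1^2(x_1y_2-x_2y_1)-x_1y_1(x_1\,\partial x_2-x_2\,\partial x_1),$$
so $c_{111,1}^{(2),211}=1$. Deleting the derivatives gives a classical highest weight vector.
\end{example}

Combinatorial rules are known for special families. These include Pieri factors and $k$-rectangles \cite{LM07}, near rectangles \cite{BSS}, and the cases reached by crystals \cite{MS16} and by Catalan functions \cite{BMPS20}. On the flag variety they include hook shapes \cite{BBCSS} and, in ordinary cohomology, two-row shapes \cite{Yu26}. Representation-theoretic interpretations were given by Watanabe \cite{Wat15} for Schubert polynomials and by Pawlowski \cite{Paw16} for positroid classes; the latter covers the case that $\mu$ fits in a $k$-rectangle. Kato \cite{Kat25} realized the $k$-Schur functions themselves as characters of modules over a current algebra.

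\medskip

Several ideas in our proof come from elsewhere. Determinants attached to the points of a Schubert intersection were shown to be linearly independent by Belkale \cite{Bel04} for Grassmannians, and by Derksen, Schofield and Weyman \cite{DSW07} for quivers; see also \cite{Fei26}. The diagonal of our determinant is an affine analogue of the vanishing test of \cite{BK06,Pur06}. The degree conditions are modeled on \cite{PRV67} and on Watanabe's presentation of Kra\'skiewicz--Pragacz modules. Section \ref{dimension} uses a global form of the Bezoutian of \cite{SS75}.

\medskip

Section \ref{tables} translates the two tables into the language of the abacus, and Section \ref{rule} states the rule. In Section \ref{count} we realize $\ck$ as a number of submodules of $\C[z]^{k+1}$. Section \ref{frames} attaches a polynomial to each of these submodules and proves \eqref{ineq} with the help of a linear differential equation. Section \ref{dimension} shows that these polynomials span the whole space. Section \ref{further} says what remains open, and four technical proofs are collected in Section \ref{proofs}. A reader interested only in \eqref{ineq} can stop after Section \ref{frames}.

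\section{Cores, windows, and the two tables}\label{tables}

Throughout, $n=k+1$, and the partitions $\kappa,\lambda,\mu,\nu$ are $k$-bounded. We write $m_j(\kappa)$ for the number of parts equal to $j$, and $\kappa'=(\kappa'_1,\ldots,\kappa'_n)$ for the conjugate. The \emph{residue table} $(r_{ij})$ and the \emph{quotient table} $(q_{ij})$ of $\kappa$ are defined by $r_{i,i-1}=0$ and
$$m_j(\kappa)+r_{i,j-1}=(n-j)q_{ij}+r_{ij},\qquad 0\le r_{ij}<n-j\qquad(1\le i\le j\le k).$$
For $1\le i\le j\le n$ put
$$d_{ij}=d_{ij}(\kappa)=q_{ii}+\cdots+q_{i,j-1},\qquad \bar\kappa_j=\sum_{i<j}d_{ij}.$$

Fix $m\ge0$. A \emph{window} is a sequence of integers $0<a_1<\cdots<a_n$, distinct modulo $n$, such that $S=\{a_i+bn: 1\le i\le n,\ b\ge0\}$ omits exactly $m$ positive integers. These are the \emph{gaps} $c_1>\cdots>c_m$. The numbers $|S\cap[1,c_p]|$ are the rows of an $n$-core, and each $n$-core with at most $m$ rows arises once. The hook lengths in row $p$ are the numbers $c_p-c$ with $c\in S$, $c<c_p$. The bijection of \cite{LM05} counts those less than $n$, so it yields the partition $\kappa$ with $\kappa_p=|\{i:a_i<c_p\}|$. Thus windows correspond to $k$-bounded partitions with at most $m$ parts, and we write $S=S_\kappa$. Raising $m$ by one adds $1$ to each $a_i$.

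\begin{lemma}\label{window}
We have $d_{ij}=\lfloor(a_j-a_i)/n\rfloor$ and $\kappa'_i=\sum_{j>i}d_{ij}$. For $i<j<l$, the number $\epsilon_{ijl}=d_{il}-d_{ij}-d_{jl}$ is $0$ or $1$, and
$$r_{i,j-1}=\sum_{l>j}\epsilon_{ijl}.$$
\end{lemma}

\begin{proof}
For $i\le j$ let $f_{ij}=\lfloor(a_j-a_i)/n\rfloor$ and $\rho_{ij}=\sum_{l>j}(f_{il}-f_{ij}-f_{jl})$. Each summand is $0$ or $1$, and $\rho_{ii}=0$. Since $\kappa'_j$ counts the gaps larger than $a_j$,
$$\kappa'_j=\sum_{l>j}f_{jl}=\sum_{l>j}f_{il}-(n-j)f_{ij}-\rho_{ij}.$$
Subtracting the same identity for $j+1$ gives
$$m_j(\kappa)+\rho_{ij}=(n-j)(f_{i,j+1}-f_{ij})+\rho_{i,j+1},\qquad 0\le\rho_{i,j+1}<n-j.$$
By induction on $j$, $\rho_{i,j+1}=r_{ij}$ and $f_{i,j+1}-f_{ij}=q_{ij}$.
\end{proof}

The \emph{strong order} is containment of cores. Equivalently, $\kappa\le\kappa^+$ if $|S_\kappa\cap[1,c]|\le|S_{\kappa^+}\cap[1,c]|$ for all $c$. It is the Bruhat order on affine Grassmannian permutations, and it is graded by $|\kappa|$ \cite{LM05}. Its covers are well known; we need them in the following form, derived in Section \ref{proofs}.

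\begin{lemma}\label{cover}
Let $\kappa^+$ cover $\kappa$, and let $a^+$ and $a$ be their windows. There are $i<j$, $b\ge1$ and $0<\delta<n$ such that
$$a_i^+=a_i-\delta,\qquad a_j^+=a_j+\delta,\qquad a_j=a_i^++bn,\qquad a_l^+=a_l\quad(l\ne i,j).$$
No $a_l$ with $a_i^+<a_l<a_j^+$ is congruent modulo $n$ to an integer strictly between $a_j$ and $a_j^+$. Also, $b=d_{ij}(\kappa)+1=d_{ij}(\kappa^+)$.
\end{lemma}

\section{A rule for the $k$-Littlewood--Richardson coefficients}\label{rule}

All matrices are $n\times n$ unless stated otherwise, and $E_{ij}$ is a matrix unit. The quotient table of $\kappa$ defines two groups and two vector spaces:
\begin{align*}
B_\kappa&=\{\Delta\in\GL_n(\C[z])\text{ upper triangular}:\ \deg\Delta_{ij}\le d_{ij}\text{ for }i\le j\},\\
P_\kappa&=\{\Delta\in\GL_n(\C[[z]]):\ z^{d_{ij}+1}\text{ divides }\Delta_{ij}\text{ for }i<j\},\\
\fn_\kappa&=\operatorname{span}\{z^bE_{ij}:\ i<j,\ 0\le b<d_{ij}\}\subseteq\Mat(\C[z]),\\
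\ft_\kappa&=\operatorname{span}\{z^{-b-1}E_{ji}:\ i<j,\ 0\le b<d_{ij}\}\subseteq\Mat\big(\C((z))/\C[[z]]\big).
\end{align*}
Both spaces have dimension $|\kappa|$. For $\Delta$ in either group, put $\Delta^\alpha=\prod_i\Delta_{ii}(0)^{\alpha_i}$.

Give the monomial $z^bE_{ij}$ the \emph{weight} $a_i-a_j+bn$, where $a$ is the window of $\kappa$. Weights add under multiplication, and only the $E_{ii}$ have weight $0$. By Lemma \ref{window}, the groups $B_\kappa$ and $P_\kappa$ are defined by having all weights $\le0$ and $\ge0$, respectively. The space $\fn_\kappa$ is spanned by the monomials with $b\ge0$ and weight $<-n$, and $\ft_\kappa$ by those with $b<0$ and positive weight.

\medskip

Now fix $\lambda,\mu,\nu$ with $|\nu|=|\lambda|+|\mu|$. For $p\in\{0,1\}$ let $z_p=z-p$ and $\cO_p=\C[[z_p]]$. Put $\lambda^0=\lambda$ and $\lambda^1=\mu$. Let $P_p$ and $\ft_p$ be $P_{\lambda^p}$ and $\ft_{\lambda^p}$, written in the variable $z_p$. A \emph{polynomial} in $X=(X_0,X_1)\in\Mat(\cO_0)\times\Mat(\cO_1)$ is a polynomial in finitely many Taylor coefficients of the entries.

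\begin{definition}\label{defH}
Let $H=H_{\lambda\mu}^\nu$ be the space of polynomials $F(X_0,X_1)$ with the following properties.
\begin{enumerate}
\item[(H1)] For $\Delta_p\in P_p$ and $\Delta\in B_\nu$,
$$F(\Delta_0X_0\Delta,\Delta_1X_1\Delta)=\Delta_0^{\lambda'}\Delta_1^{\mu'}\Delta^{\nu'}F(X_0,X_1).$$
\item[(H2)] For each $p$ and $i<j$, adding $s\,z_p^{d_{ij}(\lambda^p)}$ times row $j$ of $X_p$ to row $i$ turns $F$ into a polynomial of degree at most $r_{i,j-1}(\lambda^p)$ in $s$.
\item[(H3)] For $i<j$, adding $s\,z^{d_{ij}(\nu)+1}$ times column $i$ to column $j$, in both $X_0$ and $X_1$, turns $F$ into a polynomial of degree at most $n-j-r_{i,j-1}(\nu)$ in $s$.
\end{enumerate}
\end{definition}

\begin{definition}
For two pairs of matrices $X$ and $Y$, let $\Theta(X,Y)$ be the determinant, in the monomial bases, of the bilinear form
$$\fn_\nu\times(\ft_0\oplus\ft_1)\to\C,\qquad(\xi,\Psi)\mapsto\sum_{p}\Res_p\tr(X_p\,\xi\,Y_p\Psi_p).$$
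\end{definition}

Here $\Res_p$ is the coefficient of $z_p^{-1}$. If $X$ and $Y$ are constant, the entry of this $|\nu|\times|\nu|$ determinant in row $z^bE_{ij}$ and column $z_p^{-c-1}E_{vu}$ is $(X_p)_{ui}(Y_p)_{jv}$ times $\delta_{bc}$ for $p=0$, or times $\binom bc$ for $p=1$.

Let $K$ be the space of polynomials in two \emph{constant} matrices that satisfy (H1) for constant $\Delta_0,\Delta_1$ (lower triangular) and $\Delta$ (upper triangular). The polynomials in one matrix with $F(\Delta_0X_0)=\Delta_0^{\lambda'}F(X_0)$ form the irreducible representation of $\GL_n$ of highest weight $\lambda'$. So $K$ is the space of highest weight vectors of weight $\nu'$ in a tensor product, and
$$\dim K=c_{\lambda'\mu'}^{\nu'}=c_{\lambda\mu}^\nu.$$

\begin{theorem}\label{main}
Let $\lambda,\mu,\nu$ be $k$-bounded partitions with $|\nu|=|\lambda|+|\mu|$.
\begin{enumerate}
\item[(a)] We have $\ck=\dim H_{\lambda\mu}^\nu$.
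\item[(b)] The polynomials $\Theta(\,\cdot\,,Y)$ with $Y$ constant span $H_{\lambda\mu}^\nu$.
\item[(c)] Restriction to constant matrices is an injection $H_{\lambda\mu}^\nu\to K$.
\end{enumerate}
In particular, expand $\Theta(X,Y)$ for constant $X$ and $Y$, and arrange its coefficients with rows indexed by monomials in $X$ and columns by monomials in $Y$. This integer matrix has rank $\ck$.
\end{theorem}

\begin{corollary}\label{bound}
We have $\ck\le c_{\lambda\mu}^\nu$. The same bound holds with all three partitions on the right replaced by their $k$-conjugates. In particular, $\ck$ is at most the number of LR arrays of shape $\nu'-\lambda'$ and weight $\mu$.
\end{corollary}

The second bound follows from the first because the involution $\omega$ permutes $k$-Schur functions by $k$-conjugation \cite{LM07}. The last one follows because $c_{\lambda\mu}^\nu$ counts a subset of those arrays \cite[\S9.1]{Kon14}.

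\begin{example}
Here is how Konvalinka's Pieri condition appears. Let $\mu=(l)$, let $\nu'-\lambda'$ be the indicator vector of a set $S$, and suppose that $d_{ij}(\lambda)\le d_{ij}(\nu)$ for all $i<j$. Then $P_0B_\nu$ is dense in $\Mat(\cO_0)$, so $F\in H$ is determined by $F(1,X_1)$. This is a multiple of the minor of $X_1(1)$ in rows $1,\ldots,l$ and columns $S$. For $\gamma=1+sz^{d_{ij}(\lambda)}E_{ij}\in B_\nu$ we have $F(\gamma,X_1)=F(1,X_1\gamma^{-1})$. If $F\neq0$, this involves $s$ exactly when $i\notin S$ and $j\in S$. For such pairs (H2) forces $r_{i,j-1}(\lambda)>0$.
\end{example}

The residue table enters the proof through the next lemma, which is proved in Section \ref{proofs}. Let $\bt=\bt_\kappa$ and $\bn=\bn_\kappa$ be the exterior products of the monomial bases of $\ft_\kappa$ and $\fn_\kappa$. Matrices act on them factor by factor, inside $\Mat(\C((z))/\C[[z]])$ and $\Mat(\C[z])$ respectively.

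\begin{lemma}\label{wedge}
Let $i<j$, and let $\deg$ denote the degree in $s$.
\begin{enumerate}
\item[(a)] For $\Delta\in P_\kappa$ we have $\bt\Delta=\Delta^{\kappa'}\bt$ and $\Delta\bt=\Delta^{\bar\kappa}\bt$. For $\Delta\in B_\kappa$ we have $\Delta\bn=\Delta^{\kappa'}\bn$ and $\bn\Delta=\Delta^{\bar\kappa}\bn$.
\item[(b)] If $\gamma=1+sz^{d_{ij}}E_{ij}$, then
$$\deg(\bt\gamma)=r_{i,j-1},\qquad\deg(\gamma\bt\gamma^{-1})=\deg(\bt\gamma)+\deg(\gamma\bt).$$
\item[(c)] If $\gamma=1+sz^{d_{ij}+1}E_{ij}$, then
$$\deg(\gamma\bn)\le n-j-r_{i,j-1},\qquad\deg(\gamma\bn\gamma^{-1})=\deg(\gamma\bn)+\deg(\bn\gamma).$$
If $i,j$ come from a cover $\kappa^+$ of $\kappa$ as in Lemma \ref{cover}, then the inequality is an equality, and the leading coefficient of $\gamma\bn\gamma^{-1}$ lies in $\bigwedge^{|\kappa|}\fn_{\kappa^+}$.
\end{enumerate}
\end{lemma}

Multiplying $X_p$ on the left has the same effect on $\Theta$ as multiplying $\bt_{\lambda^p}$ on the right. Multiplying both $X_p$ on the right has the same effect as multiplying $\bn_\nu$ on the left. The lemma therefore gives
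\begin{equation}\label{thetaH}
\Theta(\,\cdot\,,Y)\in H\qquad\text{for every }Y.
\end{equation}

\section{Counting submodules}\label{count}

\subsection{Cells}
Let $V=\C[z]^n$. Extend its standard basis to a $\C$-basis $e_1,e_2,\ldots$ by $e_{c+n}=ze_c$. Write $\deg v$ and $\val v$ for the largest and smallest index that occurs in $v$. These notions extend to Laurent series at $\infty$ and at $0$, respectively.

Let $\cQ_m$ be the Quot scheme of submodules $L\subseteq V$ with $\dim V/L=m$. For a window $a$ of $\kappa$, let $\cA_\kappa\subseteq\cQ_m$ be the open set of those $L$ that are complementary to the span of the $e_c$, $c\notin S_\kappa$. Such an $L$ has a unique $\C[z]$-basis of the form
\begin{equation}\label{chart}
\tilde w_l=e_{a_l}+\sum_{c\notin S_\kappa}x_{lc}e_c\qquad(1\le l\le n).
\end{equation}
Any choice of the $x_{lc}$ defines a module structure on the span of the gaps, so $\cA_\kappa\cong\C^{nm}$. Define
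$$\Omega^\kappa=\{x_{lc}=0\text{ for }c>a_l\},\qquad\Omega_\kappa=\{x_{lc}=0\text{ for }c<a_l\}.$$
The cell $\Omega^\kappa$ has codimension $|\kappa|$ and consists of the $L$ whose set of degrees is $S_\kappa$. These cells partition $\cQ_m$, which is therefore smooth. The cell $\Omega_\kappa$ has dimension $|\kappa|$ and consists of the $L$ with $V/L$ supported at $0$ whose set of valuations is $S_\kappa$. By semicontinuity,
$$\overline{\Omega^\kappa}\subseteq\bigcup_{\kappa^+\ge\kappa}\Omega^{\kappa^+},\qquad\overline{\Omega_\kappa}\subseteq\bigcup_{\kappa^-\le\kappa}\Omega_{\kappa^-}.$$
The variety $\overline{\Omega_\kappa}$ is projective. After a shift of indices by $m$, it is the Schubert variety of $\kappa$ in the affine Grassmannian of $\mathrm{SL}_n$.

We write bases as matrices of columns. A basis $W$ of $L\in\Omega^\kappa$ is \emph{adapted} if $\deg w_l=a_l$ for all $l$. A basis $U$ of the completion $\hat L\subseteq\C[[z]]^n$ of $L\in\Omega_\kappa$ is \emph{adapted} if $\val u_l=a_l$ for all $l$. Since the $a_l$ are distinct modulo $n$,
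\begin{equation}\label{maxmin}
\deg\sum f_lw_l=\max_l\,(a_l+n\deg f_l),\qquad\val\sum f_lu_l=\min_l\,(a_l+n\ord f_l).
\end{equation}
Hence adapted bases are unique up to right multiplication by $B_\kappa$ and $P_\kappa$, respectively.

The tangent space of $\cQ_m$ at $L$ is $\operatorname{Hom}_{\C[z]}(L,V/L)$. Given a basis $W$, we record a tangent vector by the image $\dot W$ of $W$, a matrix whose columns are taken modulo $L$. Each $\xi\in\Mat(\C[z])$ defines the covector $\dot W\mapsto\Res\tr(\xi W^{-1}\dot W)$, where $\Res$ is the sum of the residues at all finite points.

\begin{lemma}\label{tangent}
\begin{enumerate}
\item[(a)] Let $W$ be adapted for $L\in\Omega^\kappa$, and let $\xi\in\fn_\kappa$. If the columns of $\dot W\in\Mat(\C[z])$ satisfy $\deg\dot w_l\le a_l$, then $\Res\tr(\xi W^{-1}\dot W)=0$. If $W\xi W^{-1}$ is polynomial, then $\xi=0$. The conormal space of $\Omega^\kappa$ at $L$ is $\fn_\kappa$.
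\item[(b)] Let $U$ be adapted for $L\in\Omega_\kappa$. If the columns of $\dot U$ satisfy $\val\dot u_l\ge a_l$, then the polar part of $U^{-1}\dot U$ lies in $\ft_\kappa$. The tangent space of $\Omega_\kappa$ at $L$ is $U\ft_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{maxmin}, the expansion of $W^{-1}\dot W$ at $\infty$ has weights $\le0$. So $\xi W^{-1}\dot W$ has weights $<-n$. Its trace is $O(z^{-2})$, and the residues sum to zero. Again by \eqref{maxmin}, $W\xi W^{-1}$ lowers degrees by more than $n$. If it is polynomial, it must kill $e_1,\ldots,e_n$.

If the covector of $\xi$ vanishes on $MW$ for every polynomial matrix $M$, then $W\xi W^{-1}$ is polynomial. Thus $\fn_\kappa$ injects into the conormal space, and the dimensions agree.

(b) The matrix $U^{-1}\dot U$ has weights $\ge0$. This proves the first claim, and the second follows by comparing dimensions.
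\end{proof}

The boundaries of both kinds of cell have the same local description. The proof is in Section \ref{proofs}.

\begin{lemma}\label{boundary}
Let $\kappa^+$ cover $\kappa$, with $i,j,b$ as in Lemma \ref{cover}. In each of the charts below, let $\tilde W$ be the basis \eqref{chart}.
\begin{enumerate}
\item[(a)] The variety $\overline{\Omega^\kappa}\cap\cA_{\kappa^+}$ is an affine space in which $\Omega^{\kappa^+}$ is a coordinate hyperplane $s=0$. Its other points lie in $\Omega^\kappa$ and have the adapted basis $\tilde W(1-s^{-1}z^bE_{ij})$.
\item[(b)] The variety $\overline{\Omega_{\kappa^+}}\cap\cA_\kappa$ is an affine space in which $\Omega_\kappa$ is a coordinate hyperplane $s=0$. Its other points lie in $\Omega_{\kappa^+}$ and have the adapted basis $\tilde W(1-s^{-1}z^bE_{ij})$.
\end{enumerate}
\end{lemma}

\subsection{An incidence variety}
Choose $m_0,m_1>|\nu|$ and let
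$$\cX=\overline{\Omega_\lambda}\times\overline{\Omega_\mu}\subseteq\cQ_{m_0}\times\cQ_{m_1},$$
where the second factor is formed with $z_1$ in place of $z$. Fix also matrices $g_p\in\Mat(\cO_p)$ with nonzero determinants. The main case is $g_0=g_1=1$; other choices are needed only when $\ck=0$. Put $m=\sum_p(m_p+\ord\det g_p)$.

Let $J$ be the set of pairs $h=(h_0,h_1)$, where $h_p$ is a polynomial matrix in $z_p$ of degree less than $m$ and $h_p(p)$ is invertible. It is open in $\C^N$, where $N=2n^2m$. Define $\Xi\colon J\times\cX\to\cQ_m$ by sending $(h,L_0,L_1)$ to the submodule that has completion $h_pg_p\hat L_p$ at $p=0,1$ and agrees with $V$ elsewhere. Put
$$\cZ=\Xi^{-1}(\overline{\Omega^\nu}),\qquad\cZ^\circ=\Xi^{-1}(\Omega^\nu)\cap(J\times\Omega_\lambda\times\Omega_\mu).$$
The projection $\pi\colon\cZ\to J$ is proper.

At a point of $\cZ$, choose adapted bases $U_0,U_1,W$ of $\hat L_0$, $\hat L_1$ and the image under $\Xi$, with respect to the cells containing them. Then
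$$W=h_pg_pU_pX_p\qquad\text{with }X_p\in\GL_n(\cO_p).$$
We call $X=(X_0,X_1)$ a \emph{frame} of the point. The covector of $\xi$ pulls back under $\Xi$ to
\begin{equation}\label{pullback}
\xi^*(\dot U,\dot h)=\sum_p\Res_p\tr\big(\xi W^{-1}(h_pg_p\dot U_p+\dot h_pg_pU_p)X_p\big).
\end{equation}

\begin{proposition}\label{fiber}
The restriction of $\Xi$ to each $J\times\Omega_{\lambda^-}\times\Omega_{\mu^-}$ is transverse to each $\Omega^{\nu^+}$. Let $J^\circ$ be the set of $h$ such that $\pi^{-1}(h)\subseteq\cZ^\circ$ and $\pi$ is \'etale along $\pi^{-1}(h)$. Then $J^\circ$ is open and dense, and $|\pi^{-1}(h)|=\ck$ for $h\in J^\circ$.
\end{proposition}

\begin{proof}
Suppose that $\xi\in\fn_{\nu^+}$ and that $\xi^*$ vanishes on all directions $\dot h$. By \eqref{pullback}, the matrix $h_p^{-1}W\xi W^{-1}$, whose pole at $p$ has order at most $m$, is regular at $p$. So $W\xi W^{-1}$ is polynomial, and $\xi=0$ by Lemma \ref{tangent}. This proves transversality. It follows that $\cZ$ is a union of strata, each empty or smooth of pure dimension $N+|\lambda^-|+|\mu^-|-|\nu^+|$. Properness and generic smoothness show that $J^\circ$ is open and dense.

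The cells $\Omega^\kappa$ pave the smooth variety $\cQ_m$, so the classes of their closures form a basis of $H^*(\cQ_m)$. If $L\in\Omega^\kappa\cap\Omega_{\tilde\kappa}$, then $\kappa\le\tilde\kappa$: the dimension of $L\cap\langle e_1,\ldots,e_c\rangle$ is at most the number of valuations of $L$ in $[1,c]$. Moreover, $\Omega^\kappa$ and $\Omega_\kappa$ meet transversally in one point. Hence the $[\overline{\Omega_\kappa}]$ form the dual basis of homology. For $h\in J^\circ$ we obtain
\begin{equation}\label{classes}
\Xi(h,\cdot)_*[\cX]=\sum_\kappa n_\kappa[\overline{\Omega_\kappa}],\qquad n_\nu=|\pi^{-1}(h)|.
\end{equation}

For a homology class $C$, define a symmetric function $\ch C$ by $\langle\ch C,f\rangle=\int_Cf$, where $f$ is evaluated at the Chern roots of the tautological bundle $V/L$. Shifting indices adds a trivial summand to this bundle, so $\ch$ is defined on the homology of the affine Grassmannian. It is multiplicative for the Pontryagin product, because for polynomial loops $\gamma_1,\gamma_2$ the quotient $V/\gamma_1\gamma_2V$ is an extension of $V/\gamma_1V$ by $V/\gamma_2V$. It sends $\overline{\Omega_{(l)}}=\mathbb P^l$ to the complete symmetric function of degree $l$.

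Lam's theorem \cite{Lam08} states that sending the Schubert class of $\kappa$ to $s_\kappa^{(k)}$ is a ring isomorphism from this homology ring to $\mathbb Z[h_1,\ldots,h_k]$. It agrees with $\ch$ on generators, so $\ch[\overline{\Omega_\kappa}]=s_\kappa^{(k)}$. Finally, the pullback of $V/L$ to $\cX$ is an extension of a trivial bundle by the sum of the two tautological bundles. Applying $\ch$ to \eqref{classes} gives $s_\lambda^{(k)}s_\mu^{(k)}=\sum_\kappa n_\kappa s_\kappa^{(k)}$.
\end{proof}

\section{Constant frames and the classical bound}\label{frames}

Write $X^{-1}=(X_0^{-1},X_1^{-1})$. The frames of a point of $\cZ^\circ$ differ exactly by the substitutions $X_p\mapsto\Delta_p^{-1}X_p\Delta$ with $\Delta_p\in P_p$ and $\Delta\in B_\nu$.

\begin{lemma}\label{diagonal}
Let $x,y\in\cZ^\circ$ have frames $X^x,X^y$. The map $\pi$ is \'etale at $x$ if and only if $\Theta(X^x,(X^x)^{-1})\ne0$. If $x\ne y$ and $\pi(x)=\pi(y)$, then $\Theta(X^x,(X^y)^{-1})=0$.
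\end{lemma}

\begin{proof}
By \eqref{pullback}, the value of $\xi^*$ on $\dot U_p=U_p\Psi_p$ is $\sum_p\Res_p\tr(X_p\xi X_p^{-1}\Psi_p)$. The first claim now follows from Lemma \ref{tangent}.

For the second, let $\Psi_p$ be the polar part of $(U_p^y)^{-1}U_p^x$. It lies in $\ft_p$ by Lemma \ref{tangent}(b). Also $\Psi\ne0$, since otherwise $L_p^x\subseteq L_p^y$ for both $p$, and $x=y$. We have
$$(X_p^y)^{-1}(U_p^y)^{-1}U_p^xX_p^x=(W^y)^{-1}W^x,$$
and this matrix has no finite poles other than $0$ and $1$. So $\Psi$ pairs with $\xi\in\fn_\nu$ to give $\Res\tr(\xi(W^y)^{-1}W^x)$, which is zero by Lemma \ref{tangent}(a).
\end{proof}

\begin{lemma}\label{constant}
If $\pi$ is \'etale at $x\in\cZ^\circ$, then $x$ has a frame consisting of constant matrices.
\end{lemma}

\begin{proof}
Let $X$ be any frame, and let $\partial=d/dz$. Since $\Theta(X,X^{-1})\ne0$, there is $\xi\in\fn_\nu$ such that
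$$\eta_p=(\partial X_p)X_p^{-1}+X_p\xi X_p^{-1}$$
has its $(i,j)$ entry divisible by $z_p^{d_{ij}(\lambda^p)}$ for both $p$ and all $i<j$. Equivalently, $\eta_p$ has weights $>-n$ with respect to $\lambda^p$. Solve
$$\partial\Delta=\xi\Delta,\quad\Delta(0)=1,\qquad\qquad\partial\Delta_p=\eta_p\Delta_p,\quad\Delta_p(p)=1$$
by iterated integration. Each integration raises weights by $n$.

The matrix $\xi$ is strictly upper triangular and has weights $<-n$ with respect to $\nu$. So the series for $\Delta$ terminates, and its terms other than $1$ have negative weight. Thus $\Delta\in B_\nu$. The terms of $\Delta_p$ other than $1$ have positive weight, so $\Delta_p\in P_p$. Since $\partial(X_p\Delta)=\eta_pX_p\Delta$, the frame $(\Delta_p^{-1}X_p\Delta)_p$ has derivative zero.
\end{proof}

Take $g_0=g_1=1$, fix $h\in J^\circ$, and put $c=\ck$. Choose constant frames $X^{(1)},\ldots,X^{(c)}$ for the points of $\pi^{-1}(h)$. By \eqref{thetaH} and Lemma \ref{diagonal}, the polynomials $F_u=\Theta(\,\cdot\,,(X^{(u)})^{-1})$ satisfy
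\begin{equation}\label{dual}
F_u\in H,\qquad F_u(X^{(v)})\ne0\iff u=v.
\end{equation}
Their restrictions to constant matrices are therefore linearly independent elements of $K$. This proves \eqref{ineq} and Corollary \ref{bound}.

\section{The dimension of $H$}\label{dimension}

It remains to show that an element of $H$ is determined by its values at $X^{(1)},\ldots,X^{(c)}$. We use the trace map of Grothendieck duality \cite{Har66}. Let $Z$ be normal of pure dimension $N$, with canonical sheaf $\omega_Z$, and let $\pi\colon Z\to J$ be proper. Then there is a map $\Tr\colon H^0(Z,\omega_Z)\to H^0(J,\omega_J)$. Over an open set where $\pi$ is \'etale, it is summation over the fibers, which may be empty. The next lemma is proved in Section \ref{proofs}. It does not require the fiber through $x$ to be finite.

\begin{lemma}\label{residue}
Let $x$ be a smooth point of $Z$, and let $\cE$ be a vector bundle on $Z$. Suppose that the zero scheme of a section $\beta=(\iota,\pi-\pi(x))$ of $\cB=\cE\oplus\cO_Z^N$ is the reduced point $x$. Let $\Gamma$ be a section of $\bigwedge^N\cB\otimes\omega_Z$ with $\beta\wedge\Gamma=0$ and $\Gamma(x)\ne0$. Let $\Gamma_0\in H^0(Z,\omega_Z)$ be its component along $\bigwedge^N\cO_Z^N$. Then $\Tr\Gamma_0$ does not vanish at $\pi(x)$.
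\end{lemma}

In the next proposition $g_0$ and $g_1$ are arbitrary.

\begin{proposition}\label{trace}
Let $F\in H$, and let $x\in\cZ^\circ$ have a frame $X^x$ with $F(X^x)\ne0$. Then
$$\tau(h)=\sum_{y\in\pi^{-1}(h)}F(X^y)\,\frac{\Theta(X^x,(X^y)^{-1})}{\Theta(X^y,(X^y)^{-1})}\qquad(h\in J^\circ)$$
is independent of the frames $X^y$, and extends to a nonzero regular function on $J$.
\end{proposition}

\begin{proof}
Let $Z$ be the normalization of the closure of $\cZ^\circ$. By Lemma \ref{boundary} and Proposition \ref{fiber}, the union of $\cZ^\circ$ and the strata of dimension $N-1$ is smooth. Its complement in $Z$ has codimension at least two. We construct the data of Lemma \ref{residue}. A superscript $x$ marks the fixed data at $x$, and symbols without it refer to a variable point.

\smallskip
\emph{Step 1: the section $\beta$.} Let $\cE$ have fiber $\bigoplus_p(\cO_p^n/\hat L_p)^n$. Its elements are pairs of matrices $\phi_p$ whose columns are taken modulo $\hat L_p$. Let $\iota$ be the class of $(U_0^x,U_1^x)$. It vanishes, as a scheme, exactly where $L_p=L_p^x$ for both $p$. So the zero scheme of $\beta=(\iota,h-h^x)$ is the reduced point $x$.

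\smallskip
\emph{Step 2: the section $\Gamma$ on $\cZ^\circ$.} Choose adapted bases $U_0,U_1,W$, with frame $X$. Let $\boldsymbol\varepsilon$ be the standard generator of $\bigwedge^N\C^N$. The elements of $U_p\ft_p$ can be read either as vectors of $\cE$ or as tangent vectors $\dot U_p$. Accordingly, the product
$$U_0\bt_\lambda\wedge U_1\bt_\mu\wedge\boldsymbol\varepsilon$$
defines both an element $\mathbf u$ of $\bigwedge^{|\nu|+N}\cB$ and a generator $\mathbf v$ of $\det T(J\times\cX)$. By Lemma \ref{tangent}(b), $\beta\wedge\mathbf u=0$.

For $\xi\in\fn_\nu$, define a linear form on $\cB$ by
$$\xi^x(\phi,M)=\sum_p\Res_p\tr\big(\xi W^{-1}(h_pg_p\phi_p-M_pg_pU_p^x)X_p^x\big),$$
where $M=(M_0,M_1)\in\C^N$. By Lemma \ref{tangent}(a),
$$\xi^x(\beta)=\Res\tr(\xi W^{-1}W^x)=0.$$
Let $\bn^*$ and $\bn^x$ be the exterior products of the $\xi^*$ and of the $\xi^x$ over the monomial basis of $\fn_\nu$. The contraction $\bn^*\lrcorner\,\mathbf v$ generates $\det T\cZ^\circ$. Let $\sigma$ be the dual $N$-form, and put
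$$\Gamma=F(X)\,(\bn^x\lrcorner\,\mathbf u)\otimes\sigma.$$
Then $\beta\wedge\Gamma=0$.

The section $\Gamma$ does not depend on the adapted bases. By Lemma \ref{wedge}(a), replacing $U_0$ by $U_0\Delta$ multiplies $F(X)$, $\mathbf u$ and $\sigma$ by $\Delta^{-\lambda'}$, $\Delta^{\bar\lambda}$ and $\Delta^{\lambda'-\bar\lambda}$, respectively. The same holds for $U_1$, with $\mu$ in place of $\lambda$. Replacing $W$ by $W\Delta$ multiplies $F(X)$, $\bn^x$ and $\sigma$ by $\Delta^{\nu'}$, $\Delta^{-\bar\nu}$ and $\Delta^{\bar\nu-\nu'}$.

At $x$, with the fixed bases, $\xi^x(\phi,M)=\xi^*(\phi,-M)$. By transversality these forms are independent on the span of the factors of $\mathbf u$. Hence $\Gamma(x)\ne0$.

\smallskip
\emph{Step 3: $\Gamma$ extends to $Z$.} By normality it suffices to treat the strata of dimension $N-1$. There are two kinds. In both, Lemma \ref{boundary} supplies a regular basis $\tilde W$ and a matrix $\gamma=1-s^{-1}z^bE_{ij}$, and degrees are taken in $s^{-1}$. The other two adapted bases can be chosen regular.

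First suppose that $L_p$ moves into a cell covered by $\lambda^p$. Take $U_p=\tilde W\gamma$, with $z_p$ in place of $z$, and let $\bt=\bt_{\lambda^p}$. Then $X_p=\gamma^{-1}\tilde X_p$ with $\tilde X_p$ regular. By (H2) and Lemma \ref{wedge}(b), $F(X)$ has a pole of order at most $\deg(\bt\gamma)$.

The basis $\tilde W$ identifies the $p$-th summand of $\cE$, and also the tangent bundle of $\cQ_{m_p}$, with a subbundle of the trivial bundle of polar parts of order at most $m_p$. In this trivialization the $p$-th factor of $\mathbf u$ is $\gamma\bt$, and that of $\mathbf v$ is $\gamma\bt\gamma^{-1}$. So $\mathbf u$ has a pole of order at most $\deg(\gamma\bt)$. With $e=\deg(\gamma\bt\gamma^{-1})$, the multivector $s^e\mathbf v$ is regular and nonvanishing. The forms $\bn^x$ and $\bn^*$ are regular, and $\bn^*$ is nonvanishing. Thus $\sigma$ is $s^e$ times a local generator of $\omega_Z$. By Lemma \ref{wedge}(b), this zero cancels the two poles.

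Now suppose that the image under $\Xi$ moves into $\Omega^{\nu^+}$, where $\nu^+$ covers $\nu$. Take $W=\tilde W\gamma$, and let $\bn=\bn_\nu$. Then $X_p=\tilde X_p\gamma$ with both $\tilde X_p$ regular. By (H3) and the equality in Lemma \ref{wedge}(c), $F(X)$ has a pole of order at most $\deg(\gamma\bn)$. The form $\xi^x$ depends on $W$ only through $\xi\gamma^{-1}\tilde W^{-1}$, so $\bn^x$ has a pole of order at most $\deg(\bn\gamma)$.

With respect to the basis $\tilde W$, the covector of $\xi$ is given by $\gamma\xi\gamma^{-1}$. So $s^e\bn^*$ is regular for $e=\deg(\gamma\bn\gamma^{-1})$. Its value at $s=0$ is the pullback of a nonzero element of $\bigwedge^{|\nu|}\fn_{\nu^+}$, and this pullback is nonzero by transversality. Again $\sigma$ is $s^e$ times a local generator, and by Lemma \ref{wedge}(c) the poles cancel.

\smallskip
\emph{Step 4: the trace.} The value of $\xi^x$ on $(U_p\Psi_p)_p$ is $\sum_p\Res_p\tr(X_p^x\xi X_p^{-1}\Psi_p)$. So $\Gamma_0=\pm F(X)\Theta(X^x,X^{-1})\sigma$. Where $\pi$ is \'etale, $\sigma=\pm\pi^*dh/\Theta(X,X^{-1})$, with $dh$ the standard volume form. The signs are fixed by the ordering of the bases. Thus the summands of $\tau$ are independent of the frames, and $\Tr\Gamma_0=\pm\tau\,dh$ on $J^\circ$. Lemma \ref{residue} completes the proof.
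\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0\ne F\in H$. We first show that $c=\ck$ is positive. Choose invertible $X_0,X_1$ with $F(X)\ne0$, and adapted bases $U_p$ of arbitrary points of $\Omega_\lambda$ and $\Omega_\mu$. Let $W$ have columns $(z(z-1))^Me_{a_l}$, where $a$ is a window of $\nu$. This is an adapted basis for $\nu$, with window $a+2Mn$. For large $M$, the matrices $g_p=WX_p^{-1}U_p^{-1}$ have entries in $\cO_p$. With this choice of $g_0,g_1$, the pair $X$ is a frame of a point of $\cZ^\circ$ over $h=(1,1)$. By Proposition \ref{trace}, some fiber over $J^\circ$ is nonempty. So $c>0$ by Proposition \ref{fiber}. In particular, $H=0$ when $c=0$, and the theorem holds in that case.

Now assume that $c>0$, and take $g_0=g_1=1$. We claim that the frames of points of $\cZ^\circ$ are Zariski dense. Fix one point of $\cZ^\circ$, with bases $U_0,U_1,W$. For arbitrary invertible $X_p$, put $f_p=WX_p^{-1}U_p^{-1}$. Modify the trivial bundle on $\mathbb P^1$ at $0$ and $1$ by using the lattices $f_p\cO_p^n$. The result depends algebraically on a finite jet of $X$, and it is trivial when $X$ is the frame of the fixed point. Triviality of bundles on $\mathbb P^1$ is an open condition, so it holds for a dense open set of $X$.

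For such $X$ there is a matrix $R$, regular and invertible on $\mathbb P^1\setminus\{0,1\}$, with $R(\infty)=1$ and $k_p=Rf_p\in\GL_n(\cO_p)$. Then $RW=k_pU_pX_p$ is polynomial, and its columns have the same degrees as those of $W$. The basis $k_p(p)^{-1}k_pU_p$ is again adapted. So $X$ is a frame of a point of $\cZ^\circ$ over $(k_0(0),k_1(1))$, which proves the claim.

Hence for $0\ne F\in H$ there is $x\in\cZ^\circ$ with $F(X^x)\ne0$. Consider the function $\tau$ of Proposition \ref{trace}. Invertible matrices over $\cO_p$ that are lower triangular at $p$ preserve valuations, so they preserve the cells and permute the adapted bases. Therefore $J^\circ$ and $\tau$ depend only on the cosets of $h_0(0)$ and $h_1(1)$ modulo lower triangular matrices. Thus $\tau$ descends to a regular function on a product of two flag varieties, and it is a nonzero constant.

Evaluating $\tau$ at the point $h$ fixed in Section \ref{frames} shows that $F(X^{(v)})\ne0$ for some $v$. So evaluation at the $c$ constant frames is injective on $H$. This proves (c). By \eqref{dual}, the polynomials $F_1,\ldots,F_c$ form a basis of $H$, which proves (a) and (b). The statement about the rank follows from (a), (b), (c) and \eqref{thetaH}.
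\end{proof}

\section{Open problems}\label{further}

Theorem \ref{main} identifies $\ck$ with the dimension of an explicit subspace of a space whose dimension counts Littlewood--Richardson tableaux. It falls short of saying which tableaux to keep.

\begin{problem}
Describe combinatorially a set of $\ck$ Littlewood--Richardson tableaux of shape $\nu/\lambda$ and weight $\mu$.
\end{problem}

Corollary \ref{bound} shows that there are always enough tableaux. A solution would include a positive rule for the structure constants of Schubert polynomials, which remains unknown. We have also not treated the specific conditions proposed for small $\mu$ in \cite[\S9.2]{Kon14}, or the Murnaghan--Nakayama conjectures of \cite[\S7]{Kon14}.

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Lemma \ref{cover}]
Let $w$ be the bijection of $\mathbb Z$ with $w(l+bn)=a_l+bn$, and define $w^+$ likewise. Up to a shift these are minimal coset representatives, so $w^+$ covers $w$ in the affine symmetric group. By \cite[\S8.3]{BB05}, $w^+$ arises from $w$ by exchanging the values in two positions $u<v$, and in their translates by multiples of $n$. Here $w(u)<w(v)$, and no position between $u$ and $v$ holds a value between $w(u)$ and $w(v)$.

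Take $v=i$ and $u=j-bn$ with $1\le i,j\le n$, and put $\delta=w(v)-w(u)$. This gives the formulas for $a^+$. Both windows are increasing, so $b\ge1$ and $i<j$. If $\delta>n$, then $b\ge2$ because $a_j>a_i$, and the position $u+n$ violates the cover condition. So $\delta<n$, and the formulas for $b$ follow.

If $a_l$ violates the remaining assertion, then $i<l<j$, and $w(u)<a_l-b'n<w(v)$ for some $0<b'<b$. The position $l-b'n$ lies between $u$ and $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wedge}]
By the description in terms of weights, left and right multiplication by $P_\kappa$ preserve $\ft_\kappa$ and are triangular there. The same holds for $B_\kappa$ and $\fn_\kappa$. Counting the monomials in each row and column gives (a).

For (b) and (c), write $\gamma=1+sE$. Multiplication by $E$ on either side has square zero, and sends monomials to distinct monomials or to zero. Call a basis monomial \emph{escaping} if its image is nonzero and lies outside the given space. An image inside the space is itself a factor of the exterior product, and contributes nothing. So the degree of a one-sided product is the number of escaping monomials. Its leading coefficient is obtained by replacing them with their images.

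In (b), right multiplication sends $z^{-c-1}E_{li}$ to $z^{d_{ij}-c-1}E_{lj}$. This is zero for $l\le j$. For $l>j$ the monomial escapes exactly when $\epsilon_{ijl}=1$ and $c=d_{il}-1$. By Lemma \ref{window}, $\deg(\bt\gamma)=r_{i,j-1}$. Left multiplication sends $z^{-c-1}E_{jl}$ to $z^{d_{ij}-c-1}E_{il}$, which is zero for $l\ge i$. The first operation involves only rows beyond $j$, and the second only rows $i$ and $j$. So they affect disjoint sets of factors, and the degrees add.

In (c), the escaping monomials for left and right multiplication, with their images, are
\begin{align*}
z^{d_{jl}-1}E_{jl}&\mapsto z^{d_{il}}E_{il}&&(l>j,\ \epsilon_{ijl}=0,\ d_{jl}>0),\\
z^{d_{li}-1}E_{li}&\mapsto z^{d_{lj}}E_{lj}&&(l<i,\ \epsilon_{lij}=0,\ d_{li}>0).
\end{align*}
The first list has at most $n-j-r_{i,j-1}$ members. Left multiplication involves only columns beyond $j$, and right multiplication only columns $i$ and $j$. So the degrees add.

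Suppose that $i,j$ come from a cover. If $l>j$, $\epsilon_{ijl}=0$ and $d_{jl}=0$, then $a_j<a_l<a_j+\delta$, which Lemma \ref{cover} excludes. This gives the equality. Write $d^+$ for $d(\kappa^+)$. From $a_i^+=a_j-bn$ and $a_j^+=a_i+bn$ we get
\begin{align*}
d^+_{il}&=d_{il}+1-\epsilon_{ijl},&d^+_{jl}&=d_{jl}-1+\epsilon_{ijl}&&(l>j),\\
d^+_{lj}&=d_{lj}+1-\epsilon_{lij},&d^+_{li}&=d_{li}-1+\epsilon_{lij}&&(l<i),
\end{align*}
and no other entry of $d$ decreases. So the non-escaping monomials and the images of the escaping ones all lie in $\fn_{\kappa^+}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{boundary}]
Let $a_j<c<a_j^+$. Then $c\equiv a_l \pmod n$ for some $l\ne i,j$, and by Lemma \ref{cover} either $a_l<a_i^+$ or $a_l>a_j^+$. Hence $c$ is a gap if and only if $c-bn$ is a gap, and this condition is the same for $\kappa$ and $\kappa^+$. In both charts we impose
\begin{equation}\label{graph}
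x_{i,c-bn}=s\,x_{jc}\qquad\text{for all gaps $c$ with }a_j<c<a_j^+.
\end{equation}

(a) In $\cA_{\kappa^+}$ put $s=x_{i,a_i}$. Impose \eqref{graph}, together with $x_{lc}=0$ for $c>a_l^+$, except when $l=i$ and $c\le a_i$. This defines a closed affine space whose coordinates are $s$ and the coordinates of $\Omega^{\kappa^+}$.

For $s\ne0$, the vector $\tilde w_i$ has degree $a_i$. In $\tilde w_j-s^{-1}z^b\tilde w_i$ all terms of index greater than $a_j$ cancel, and the coefficient of $e_{a_j}$ is $-s^{-1}$. So the point lies in $\Omega^\kappa$ and has the stated adapted basis. Our affine space has the same dimension as the irreducible variety $\Omega^\kappa$, so it equals $\overline{\Omega^\kappa}\cap\cA_{\kappa^+}$.

(b) In $\cA_\kappa$ put $s=x_{i,a_i^+}$. Impose \eqref{graph}, together with $x_{lc}=0$ for $c<a_l$, except when $l=i$ and $c\ge a_i^+$. For $s\ne0$, the vectors $\tilde w_i$ and $\tilde w_j-s^{-1}z^b\tilde w_i$ have valuations $a_i^+$ and $a_j^+$. The resulting basis of $L$ has valuations $a_1^+,\ldots,a_n^+$, so its determinant vanishes to order $m$ at $0$. Thus $V/L$ is supported at $0$, and $L\in\Omega_{\kappa^+}$. The dimension argument of (a) finishes the proof.
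\end{proof}

\begin{proof}[Proof of Lemma \ref{residue}]
The sheaf $\omega_Z$ is the lowest cohomology sheaf of $\pi^!\omega_J$, and sits in degree zero. So there is a morphism $\omega_Z\to\pi^!\omega_J$ that is an isomorphism on the smooth locus. The trace is obtained by composing it with $R\pi_*\pi^!\omega_J\to\omega_J$.

Let $\mathcal K$ be the Koszul complex of $\beta$. Let $\mathcal K_J$ be the Koszul resolution of $\cO_{\pi(x)}$ given by the coordinates of $J$, so that $\pi^*\mathcal K_J$ is a subcomplex of $\mathcal K$. The condition $\beta\wedge\Gamma=0$ says that $\Gamma$ is a chain map $\mathcal K\to\omega_Z[N]$.

The complex $\mathcal K$ is exact away from $x$, so morphisms out of it in the derived category can be computed in the local ring of $x$. There a null-homotopic map has the form $\beta\wedge\Gamma'$ and vanishes at $x$. Hence $\Gamma$ defines a nonzero morphism $\mathcal K\to\pi^!\omega_J[N]$.

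The homology sheaves of $\mathcal K$ have finite length, the zeroth one is $\cO_x$, and $\operatorname{Ext}^i(\cO_x,\omega_Z)=0$ for $i\ne N$. So this morphism factors through a nonzero morphism $\cO_x\to\pi^!\omega_J[N]$. By duality, the adjoint morphism
$$\mathcal K_J\simeq\cO_{\pi(x)}=R\pi_*\cO_x\longrightarrow\omega_J[N]$$
is nonzero. Computing it through $\pi^*\mathcal K_J\subseteq\mathcal K$ shows that it is the chain map given by $\Tr\Gamma_0$ on the top term of $\mathcal K_J$. Such a map is nonzero in the derived category exactly when $\Tr\Gamma_0$ does not vanish at $\pi(x)$.
\end{proof}

\end{document}
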